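\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\CoH}{H}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tA}{\widetilde{A}}

\begin{document}

\title[Pseudoconvex hypersurfaces and the Jordan property]{Compact complex manifolds with a global strongly pseudoconvex hypersurface have Jordan automorphism groups}
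\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open problem whether the automorphism group of every compact complex manifold is Jordan. We give a positive answer for every manifold $X$ of dimension at least three which contains a non-separating strongly pseudoconvex real hypersurface. More precisely, all torsion subgroups of $\Aut(X)$ embed into one general linear group. The result covers Vaisman manifolds, locally conformally K\"ahler manifolds with potential and Kato manifolds.
\end{abstract}

\keywords{automorphism group, Jordan group, non-K\"ahler manifold, strongly pseudoconvex hypersurface}
\maketitle

\section{Introduction}

\begin{defn}
A group $G$ is Jordan if, for some integer $J$, each finite subgroup of $G$ has an Abelian subgroup of index at most $J$. It is T-Jordan if the same holds for each torsion subgroup, that is, for each subgroup whose elements have finite order.
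\end{defn}

\begin{defn}
Let $X$ be a connected compact complex manifold. A global strongly pseudoconvex hypersurface in $X$ is a smooth compact connected real hypersurface $\Sigma\subset X$ with definite Levi form such that $X\setminus\Sigma$ is connected.
\end{defn}

\begin{thm}
\label{main}
Let $X$ be a connected compact complex manifold of dimension at least three which contains a global strongly pseudoconvex hypersurface. There exists a constant $d=d(X)$ such that every torsion subgroup of $\Aut(X)$ is isomorphic to a subgroup of $\GL(d,\C)$. In particular $\Aut(X)$ is T-Jordan, and its finitely generated torsion subgroups are finite.
\end{thm}

A Kato manifold is a compact complex manifold with a global spherical shell, that is, a holomorphically embedded neighbourhood of the unit sphere of $\C^n$ in which the sphere does not disconnect the manifold. A compact complex manifold is locally conformally K\"ahler (LCK) with potential if some regular covering of it carries a smooth positive strictly plurisubharmonic function which every deck transformation multiplies by a constant. Hopf manifolds and Vaisman manifolds are LCK with potential (see \cite{OV24}).

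\begin{cor}
\label{classes}
Let $X$ be a connected compact complex manifold of dimension at least three.
\begin{enumerate}[(i)]
\item If $X$ is a Kato manifold, then $\Aut(X)$ is T-Jordan.
\item If $X$ is bimeromorphic to an LCK manifold with potential, for example to a Vaisman manifold, then the group $\Bim(X)$ of its bimeromorphic selfmaps is T-Jordan.
\end{enumerate}
\end{cor}

\subsection{History}
Jordan groups were introduced by V. L. Popov (\cite{Po11}), who also proved that connected Lie groups are Jordan (\cite{Po18}). Hence the identity component of $\Aut(X)$ is Jordan for every compact complex manifold $X$. Whether the whole group $\Aut(X)$ is always Jordan, or even T-Jordan, is open; see \cite{MPZ22}, \cite{Ji22} and Section 7 of \cite{LMZ25}. The answer has to depend on the complex structure, since B. Csik\'os, L. Pyber and E. Szab\'o showed that the diffeomorphism group of $T^2\times S^2$ is not Jordan (\cite{CPS14}). Topology does suffice when the Euler characteristic is non-zero, by a theorem of I. Mundet i Riera (\cite{MR19}).

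The Jordan property was established for projective varieties by S. Meng and D.-Q. Zhang (\cite{MZ18}), for compact K\"ahler varieties by J. H. Kim (\cite{Ki18}), and for Fujiki's class $\mathcal{C}$ by S. Meng, F. Perroni and D.-Q. Zhang (\cite{MPZ22}). The last article treats, more generally, the automorphisms preserving a non-empty compact subspace of class $\mathcal{C}$. J. Jia and S. Meng obtained the T-Jordan property in class $\mathcal{C}$ (\cite{JM22}). These results rest on the compactness of the components of cycle spaces, which is not available for general non-K\"ahler manifolds.

Outside class $\mathcal{C}$, Yu. Prokhorov and C. Shramov proved the Jordan property for all compact complex surfaces by means of their classification (\cite{PS21}), and J. Jia studied torsion subgroups in the same setting (\cite{Ji22}). The closest predecessor of Theorem \ref{main} is the theorem of A. Savelyeva that Hopf manifolds of any dimension have Jordan automorphism groups (\cite{Sa20}).

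Global spherical shells and global strongly pseudoconvex hypersurfaces were introduced by Ma. Kato (\cite{Ka78}, \cite{Ka79}). Theorem \ref{main} settles the problem for this class. Together with \cite{PS21} it gives the Jordan property for the class in every dimension. We do not settle the problem for arbitrary compact complex manifolds.

\subsection{Description of the proof}
The hypersurface $\Sigma$ determines an infinite cyclic covering $\tX\to X$, with deck group generated by $\gamma$. By a theorem of H. Rossi, $\Sigma$ can be filled in by a normal Stein space $V$. Following Kato, we map one half of $\tX$ to $V$ by a generically injective holomorphic map $\Phi$, which tends to a point $o\in V$ at infinity (Proposition \ref{Phi}).

If $\Phi$ is injective, then the lifts of automorphisms act on the local ring $\OO_{V,o}$, and we linearize them at $o$ (Proposition \ref{case1}). This is how Hopf manifolds are handled in \cite{PS21} and \cite{Sa20}.

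In general the germ $(V,o)$ depends on the choice of $\Sigma$, and there is no reason for automorphisms to act on it. We use instead the subvarieties of $\tX$ which lie in a translate of the chosen half. We call them one-sided. The maximal ones form finitely many orbits under $\gamma$, so a subgroup of bounded index of any torsion group lifts to a group which preserves each of them (Lemmas \ref{finite} and \ref{lift}).

We then let this group act on the jets of holomorphic functions along one such subvariety $C$. This is a form of the passage to the normal bundle of an invariant subvariety, which was used for Jordan type problems in \cite{Gu20} and \cite{MPZ22}. The difficulty is that we do not know that $C$ is compact, or that its image in $X$ is analytic, so the jets of arbitrary functions need not form a finite dimensional space. We restrict attention to the functions which are defined near infinity and near a suitable invariant union of one-sided subvarieties. They form an invariant algebra, and they all descend to one fixed local ring of $V$. This bounds their jets independently of the group (Proposition \ref{case2}).

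\subsection{Structure of the article}
Section \ref{P} collects the tools. In Section \ref{F} we construct the map $\Phi$, and in Section \ref{O} we study one-sided subvarieties. The linear representations are built in Section \ref{L}. Theorem \ref{main} and Corollary \ref{classes} are proved in Section \ref{PMT}.

\section{Preliminaries}
\label{P}

\subsection{Linear groups}
We use the following classical result of Jordan and Schur (Section 36 of \cite{CR62}).

\begin{thm}
\label{JS}
For every $d$ there exists a constant $J(d)$ such that each torsion subgroup of $\GL(d,\C)$ has an Abelian subgroup of index at most $J(d)$. Finitely generated torsion subgroups of $\GL(d,\C)$ are finite.
\end{thm}

We also use Minkowski's lemma that the kernel of $\GL(b,\Z)\to\GL(b,\Z/3\Z)$ is torsion-free.

\subsection{Complex spaces}
All complex spaces are reduced. The following standard facts can be found in \cite{GR84}.
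\begin{itemize}
\item On a connected normal space of dimension at least two, holomorphic functions extend across points.
\item If a proper surjective holomorphic map onto a normal space has connected fibres, then every holomorphic function on the source is a pullback.
\item An injective holomorphic map between connected normal spaces of the same dimension is open.
\item The meromorphic functions on an irreducible compact complex space form a finitely generated field extension of $\C$.
\end{itemize}

A complex space is $1$-convex if it has a smooth exhaustion function which is strictly plurisubharmonic outside a compact set. By \cite{Gr62}, the positive dimensional compact irreducible analytic subsets of a $1$-convex space have compact analytic union. This union is called the exceptional set. The Remmert reduction contracts each of its connected components to a point and is biholomorphic elsewhere. It is a proper map onto a Stein space, which is normal if the source is normal.

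The assumption on the dimension enters only through the next theorem (\cite{Ro65}, and Section 3 of \cite{AS70}).

\begin{thm}
\label{Rossi}
Let $N$ be a connected complex manifold of dimension at least three, and let $\varphi:N\to(-1,1)$ be a proper strictly plurisubharmonic submersion. Then there exists a connected normal Stein space $V$ such that
\begin{itemize}
\item $N$ is an open subset of $V$,
\item $(V\setminus N)\cup\{\varphi\leq c\}$ is compact for every $c\in(-1,1)$.
\end{itemize}
The space $V$ is unique up to an isomorphism which is the identity on $N$.
\end{thm}

We call $V$ the Stein completion of $N$.

\subsection{Filtered algebras}
Let $R$ be a commutative $\C$-algebra. An order function on $R$ is a map $\nu:R\to\mathbb{N}\cup\{\infty\}$ such that $\nu(0)=\infty$, $\nu$ vanishes on $\C^*$, and
\[
\nu(uv)=\nu(u)+\nu(v),\qquad \nu(u+v)\geq\min(\nu(u),\nu(v)).
\]
The sets $I_j=\{u:\nu(u)\geq j\}$ are ideals, and $\gr R=\bigoplus_{j\geq0}I_j/I_{j+1}$ is a domain.

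\begin{lem}
\label{filt}
Assume that the fraction field of $\gr R$ is finitely generated over $\C$. There exists an integer $j$ such that if
\begin{itemize}
\item $g$ is a $\C$-algebra automorphism of $R$ of finite order,
\item $g$ preserves $\nu$ and acts trivially on $R/I_j$,
\end{itemize}
then $\nu(gu-u)=\infty$ for every $u\in R$.
\end{lem}

\begin{proof}
Choose $j$ so that the homogeneous elements of degree less than $j$ generate the fraction field of $\gr R$. Then $g$ acts trivially on this field, hence on $\gr R$. Therefore $g-1$ is nilpotent on $R/I_l$ for every $l$. In characteristic zero a unipotent operator of finite order is the identity. So $gu-u\in I_l$ for every $l$.
\end{proof}

\section{Filling in one end of the cyclic covering}
\label{F}

In Sections \ref{F}, \ref{O} and \ref{L} we fix $X$ as in Theorem \ref{main} and a global strongly pseudoconvex hypersurface $\Sigma\subset X$.

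The sign of the Levi form coorients $\Sigma$. Hence $\Sigma$ has a tubular neighbourhood $N$ with a proper strictly plurisubharmonic submersion $\varphi:N\to(-1,1)$ such that $\Sigma=\varphi^{-1}(0)$. Let $V$ be the Stein completion of $N$.

Intersection with $\Sigma$ defines a class $\theta\in\CoH^1(X,\Z)$. It maps $\pi_1(X)$ onto $\Z$, because $X\setminus\Sigma$ is connected. Let $\tX\to X$ be the corresponding connected infinite cyclic covering. Each lift of $\Sigma$ separates $\tX$ into two components. Fix a lift $\Sigma_0\subset N_0$ of $\Sigma\subset N$, and let $U_0$ be the component of $\tX\setminus\Sigma_0$ on the side where $\varphi<0$. Let $\gamma$ be the generator of the deck group for which $\gamma U_0\subset U_0$, and put
\[
\Sigma_k=\gamma^k\Sigma_0,\qquad N_k=\gamma^kN_0,\qquad U_k=\gamma^kU_0\qquad(k\in\Z).
\]
The open sets $U_k$ decrease, their union is $\tX$ and their intersection is empty. The set $K=\overline{U_0}\setminus U_1$ is compact, and $\overline{U_0}=\bigcup_{k\geq0}\gamma^kK$.

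For $k\geq1$ consider the connected open set
\[
W_k=N_0\cup(U_0\setminus U_k)\cup N_k .
\]
Glue a copy of $V$ to $W_k$ by identifying $N\subset V$ with $N_k$. This closes up the end of $W_k$ which lies in $U_k$. We obtain a connected normal complex space $V_k$, containing $W_k$ as an open subset, in which $(V_k\setminus N_0)\cup\{x\in N_0:\varphi(x)\leq c\}$ is compact for every $c\in(-1,1)$. In particular $V_k$ is $1$-convex.

\begin{lem}
\label{pik}
There exists a proper holomorphic map $\pi_k:V_k\to V$ such that
\begin{itemize}
\item $\pi_k$ has connected fibres, and those with more than one point are the connected components of the exceptional set of $V_k$,
\item $\pi_k^{-1}(N)=N_0$, and $\pi_k$ restricts to the covering map $N_0\to N$.
\end{itemize}
\end{lem}

\begin{proof}
If a positive dimensional compact irreducible analytic subset of $V_k$ met $N_0$, then $\varphi$ would attain a maximum on its intersection with $N_0$. This is impossible for a strictly plurisubharmonic function. So the exceptional set misses $N_0$, and the Remmert reduction of $V_k$ is a Stein completion of $N_0\cong N$. By Theorem \ref{Rossi} we may identify it with $V$.
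\end{proof}

By the identity theorem, $\pi_k$ and $\pi_l$ agree on $W_k$ for $l\geq k$. Hence these maps define a holomorphic map
\[
\Phi:N_0\cup U_0\to V .
\]
Let $E$ be the set of points which are not isolated in their fibre of $\Phi$.

\begin{prop}
\label{Phi}
The following claims hold.
\begin{enumerate}[(i)]
\item $E$ is a nowhere dense closed analytic subset of $\tX$. It has no isolated points and is contained in $U_0\setminus N_0$.
\item If $x\neq x'$ and $\Phi(x)=\Phi(x')$, then $x\in E$.
\item There exists a point $o\in V\setminus N$ such that every neighbourhood of $o$ contains $\Phi(U_k)$ for large $k$.
\item Over $V\setminus\{o\}$ the map $\Phi$ is proper and surjective, and has connected fibres.
\end{enumerate}
\end{prop}

\begin{proof}
The set $E\cap W_k$ is the intersection of $W_k$ with the exceptional set of $V_k$. So $E$ is analytic in $N_0\cup U_0$, has no isolated points and misses $N_0$. The set $U_0\setminus N_0$ is closed in the connected manifold $\tX$, and (i) follows.

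Two points as in (ii) lie in some $W_k$, and the fibres of $\pi_k$ are connected. This gives (ii).

To prove (iii), let $w\in\OO(V)$, and put $v=w\circ\Phi$ and $M_k=\max_{\Sigma_k}|v|$ for $k\geq0$. For $l>k$ the hypersurface $\Sigma_k$ bounds a relatively compact domain of $V_l$ which contains $U_k\setminus U_l$. The maximum principle for $w\circ\pi_l$ on these domains gives
\begin{equation}
\label{max}
|v|\leq M_k\quad\text{on }U_k .
\end{equation}
Hence $M_k$ decreases to a limit $M$. By Montel's theorem a subsequence of $v\circ\gamma^k$ converges locally uniformly to a holomorphic function on $\tX$. The modulus of this function is at most $M$, and equals $M$ somewhere on $\Sigma_0$. So the function is a constant $c$. Thus $\max_{\Sigma_k}|v-c|$ tends to zero along a subsequence. Applying \eqref{max} to $w-c$, we get $\sup_{U_k}|v-c|\to0$.

For $k\geq1$ the closures of the sets $\Phi(U_k)$ are nested non-empty subsets of the compact set $V\setminus N$. We have shown that every $w\in\OO(V)$ is constant on their intersection. As $V$ is Stein, the intersection is a single point $o$. This proves (iii).

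By (iii), the preimage of a compact subset of $V\setminus\{o\}$ misses some $U_k$. As $\Phi^{-1}(N)=N_0$, it also misses $\{x\in N_0:\varphi(x)>c\}$ for some $c<1$. Hence it is compact, and $\Phi$ is proper over $V\setminus\{o\}$. The image is then an analytic subset of the irreducible space $V\setminus\{o\}$ which contains $N$, so it is the whole space. Finally let $y\neq o$. For large $k$ we have $\Phi^{-1}(y)=\pi_k^{-1}(y)\cap W_k$. This is a non-empty compact open subset of the connected set $\pi_k^{-1}(y)$, so it is connected.
\end{proof}

The map $\Phi$ is not proper over $o$. Nevertheless functions descend there as well, provided that they are defined near infinity.

\begin{lem}
\label{descent}
Let
\begin{itemize}
\item $y$ be a point of $V\setminus N$,
\item $W\subset\tX$ be an open set containing $\Phi^{-1}(y)\cup U_k$ for some $k$.
\end{itemize}
Then $y$ has an open neighbourhood $D$ such that
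\begin{itemize}
\item $\Phi^{-1}(D)\subset W$,
\item for every $u\in\OO(W)$ there is a unique $\bar u\in\OO(D)$ with $u=\bar u\circ\Phi$ on $\Phi^{-1}(D)$, and $\sup_D|\bar u|\leq\sup_W|u|$.
\end{itemize}
\end{lem}

\begin{proof}
The set $\overline{U_0}\setminus W$ is compact, and its image does not contain $y$. Choose a connected open neighbourhood $D$ of $y$ which misses this image and the closed set $\{\varphi\geq0\}\subset V$. Then $\Phi^{-1}(D)\subset W$. By Proposition \ref{Phi}(iv) and normality, $u$ descends to a unique holomorphic function on $D\setminus\{o\}$. By normality again, it extends to $\bar u\in\OO(D)$. The equality $u=\bar u\circ\Phi$ holds outside the nowhere dense set $\Phi^{-1}(o)$, hence everywhere. The estimate holds on $D\setminus\{o\}$ by surjectivity, and on $D$ by continuity.
\end{proof}

\section{One-sided subvarieties}
\label{O}

\subsection{Finiteness}
We first describe $E$ in terms which do not refer to $\Phi$.

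\begin{defn}
A one-sided subvariety is a positive dimensional irreducible closed analytic subset $C\subset\tX$ which is contained in some $U_k$. Its level is the largest such $k$. We denote by $\M$ the set of those one-sided subvarieties which are maximal with respect to inclusion.
\end{defn}

One-sided subvarieties are not assumed to be compact. For dimension reasons each of them is contained in a member of $\M$. The map $\gamma$ raises the level by one, so $\langle\gamma\rangle$ acts freely on $\M$.

\begin{lem}
\label{const}
The map $\Phi$ is constant on every one-sided subvariety contained in $U_0$. The union of these subvarieties is $E$.
\end{lem}

\begin{proof}
Let $C\subset U_0$ be one-sided, and let $w\in\OO(V)$ vanish at $o$. The sets $C\setminus U_k$ are compact, and $\sup_{U_k}|w\circ\Phi|\to0$. Hence $|w\circ\Phi|$ attains its maximum on $C$, so $w\circ\Phi$ is constant on $C$. Such functions $w$ separate the points of $V$. Therefore $\Phi$ is constant on $C$, and $C\subset E$. Conversely, the irreducible components of $E$ are one-sided by Proposition \ref{Phi}(i).
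\end{proof}

\begin{lem}
\label{finite}
The following claims hold.
\begin{enumerate}[(i)]
\item The set $\M/\langle\gamma\rangle$ is finite.
\item There exists an integer $m\geq0$ such that $E$ is contained in the union of the members of $\M$ of level at least $-m$.
\end{enumerate}
\end{lem}

\begin{proof}
Only finitely many irreducible components $E_1,\dots,E_s$ of $E$ meet the compact set $K$. A one-sided subvariety of level zero meets $K$, and lies in $E$ by Lemma \ref{const}. So it lies in some $E_i$. If it is maximal, then it equals $E_i$. This proves (i).

For each $i$ choose $C_i\in\M$ containing $E_i$, and choose $m\geq0$ so that every $C_i$ has level at least $-m$. An irreducible component of $E$ has some level $k\geq0$. Hence it lies in $\gamma^kE_i\subset\gamma^kC_i$ for some $i$, and $\gamma^kC_i$ has level at least $k-m\geq-m$. This proves (ii).
\end{proof}

\subsection{Lifting torsion groups}
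Let $A\leq\Aut(X)$ be the stabilizer of $\theta$, and let $\tA$ be the centralizer of $\gamma$ in $\Aut(\tX)$. The elements of $\tA$ are precisely the lifts of the elements of $A$, so we have a central extension
\[
1\to\langle\gamma\rangle\to\tA\to A\to1 .
\]
Let $g\in\tA$. The compact sets $gK$ and $g^{-1}K$ lie in $U_{-c}$ for some $c=c(g)$. Since $g$ commutes with $\gamma$, it follows that
\begin{equation}
\label{shift}
U_{k+c}\subset gU_k\subset U_{k-c}\qquad(k\in\Z).
\end{equation}
In particular $\tA$ permutes the one-sided subvarieties, so it acts on $\M$. Let $B\leq\tA$ be the kernel of this action.

\begin{lem}
\label{lift}
Assume that $\M$ is not empty, and let $r=|\M/\langle\gamma\rangle|$. Every torsion subgroup $H\leq A$ has a subgroup of index at most $r!$ which is isomorphic to a subgroup of $B$.
\end{lem}

\begin{proof}
Let $H_1$ be the kernel of the action of $H$ on $\M/\langle\gamma\rangle$, and fix $C\in\M$. As $\langle\gamma\rangle$ acts freely on $\M$, each element of $H_1$ has a unique lift which preserves $C$. These lifts form a group isomorphic to $H_1$. Let $g$ be one of them, and let $l$ be its order. For $C'\in\M$ we have $gC'=\gamma^tC'$ for some $t$. Then $C'=g^lC'=\gamma^{lt}C'$, so $t=0$. Hence $g\in B$.
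\end{proof}

\section{Building linear representations}
\label{L}

Groups act on functions by $g\cdot u=u\circ g^{-1}$. We distinguish two cases, according to whether $\M$ is empty.

\subsection{The case without one-sided subvarieties}

\begin{prop}
\label{case1}
If $\M$ is empty, then $A$ has a finite dimensional complex linear representation with torsion-free kernel.
\end{prop}

\begin{proof}
By Lemma \ref{const} the set $E$ is empty, so $\Phi$ is injective and open. We claim that $\Phi^{-1}(o)$ is empty. Otherwise a relatively compact open subset of $U_0$ would be mapped onto a neighbourhood of $o$. This neighbourhood contains $\Phi(U_k)$ for all large $k$, which contradicts injectivity.

By Proposition \ref{Phi}(iii) and Lemma \ref{descent}, pulling back by $\Phi$ gives an isomorphism
\[
\OO_{V,o}\cong\varinjlim_k\OO(U_k).
\]
By \eqref{shift} the group $\tA$ acts on the right hand side. So it acts on the local ring $\OO_{V,o}$, and preserves its maximal ideal $\m$. Let $\rho:\tA\to\GL(\m/\m^2)$ be the induced representation.

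The kernel of $\rho$ is torsion-free. Indeed, an element $g$ of the kernel acts unipotently on each $\OO_{V,o}/\m^l$. If $g$ has finite order, then it acts trivially on these quotients, hence on $\OO_{V,o}$ by Krull's theorem. Then $\Phi\circ g=\Phi$ on $U_k$ for large $k$. As $\Phi$ is injective and $\tX$ is connected, $g=1$.

Next we show that $|\det\rho(\gamma)|\neq1$. Represent an element of $\m$ by a function $u\in\OO(U_l)$. By Proposition \ref{Phi}(iii), the functions $u\circ\gamma^k$ tend to zero uniformly on $U_l$ as $k\to\infty$. By Lemma \ref{descent} they descend to one fixed neighbourhood $D$ of $o$, where they tend to zero uniformly. The map $\OO(D)\to\OO_{V,o}/\m^2$ is continuous, so their classes in $\m/\m^2$ tend to zero. Thus $\rho(\gamma)^{-k}\to0$, and $|\det\rho(\gamma)|>1$.

We can therefore define a homomorphism $\tau:\tA\to\mathbb{R}$ with $\tau(\gamma)=1$ by
\[
\tau(g)=\frac{\log|\det\rho(g)|}{\log|\det\rho(\gamma)|}.
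\]
Choose a logarithm $L$ of $\rho(\gamma)$ which is a polynomial in $\rho(\gamma)$. It commutes with $\rho(\tA)$, so
\[
\rho'(g)=\rho(g)\exp(-\tau(g)L)\oplus e^{2\pi i\tau(g)}
\]
is a representation of $\tA$. It is trivial on $\gamma$, hence it is a representation of $A$.

Suppose that $h\in A$ has finite order $l$ and lies in the kernel of $\rho'$. The last summand shows that $\tau$ takes integer values on the lifts of $h$. So $h$ has a lift $g$ with $\tau(g)=0$, and then $\rho(g)=1$. We have $g^l=\gamma^t$, where $t=\tau(g^l)=0$. Thus $g$ is an element of finite order in the kernel of $\rho$. Therefore $g=1$ and $h=1$.
\end{proof}

\subsection{Jets along a maximal one-sided subvariety}

\begin{prop}
\label{case2}
If $\M$ is not empty, then $B$ has a finite dimensional complex linear representation with torsion-free kernel.
\end{prop}

We set up the notation for the proof. Take $m$ from Lemma \ref{finite}, and let $Y$ be the union of the members of $\M$ of level at least $-m$. Then $Y$ is $B$-invariant, and
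\begin{equation}
\label{sandwich}
E\subset Y\subset U_{-m}.
\end{equation}
Consider the algebra
\[
R=\varinjlim_W\OO(W),
\]
where $W$ runs over the open subsets of $\tX$ which contain $Y\cup U_k$ for some $k$. By \eqref{shift} the group $B$ acts on $R$. The first inclusion in \eqref{sandwich} will make the jets of the elements of $R$ finite dimensional. The second one will provide enough elements to detect automorphisms.

Fix $C\in\M$ of level zero. By Lemma \ref{const} it is an irreducible component of $E$. For $u\in R$ let $\nu(u)$ be the order of vanishing of $u$ along the regular locus of $C$. This locus is a connected submanifold, so $\nu(u)$ can be computed near any of its points, and $\nu$ is an order function. It is $B$-invariant, since $B$ preserves $C$. We use the notation $I_j$ and $\gr R$ of Section \ref{P}.

\begin{lem}
\label{jets}
The following claims hold.
\begin{enumerate}[(i)]
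\item $R/I_j$ is finite dimensional for every $j$.
\item The fraction field of $\gr R$ is finitely generated over $\C$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{const}, $\Phi(C)$ is a point $y\in V\setminus N$. Proposition \ref{Phi}(ii) and \eqref{sandwich} give $\Phi^{-1}(y)\subset E\subset Y$. Hence Lemma \ref{descent} defines a homomorphism
\[
R\to\OO_{V,y},\qquad u\mapsto\bar u,
\]
such that $u=\bar u\circ\Phi$ near $C$. If $\bar u\in\m_y^j$, then $\nu(u)\geq j$. So $I_j$ contains the kernel of the map from $R$ to the finite dimensional algebra $\OO_{V,y}/\m_y^j$. This proves (i).

For (ii) we replace $C$ by a compact space. Choose a point $x\in C$ at which $E$ is smooth, and choose $k$ with $x\in W_k$. Near $x$ the set $E$ coincides with the exceptional set of $V_k$. So there is a compact irreducible analytic subset $C'\subset V_k$ which coincides with $C$ near $x$, and $\pi_k(C')=\{y\}$. For $u\in R$ the function $\bar u\circ\pi_k$ is holomorphic near $C'$ and equals $u$ near $x$. Therefore it vanishes to order $\nu(u)$ at a general point of $C'$.

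Let $\beta:V'\to V_k$ be the normalized blow-up along $C'$. Both $V_k$ and $C'$ are smooth at a general point of $C'$, so a unique irreducible component $P$ of $\beta^{-1}(C')$ dominates $C'$. It is a compact prime divisor, and $\bar u\circ\pi_k\circ\beta$ vanishes along $P$ to order $\nu(u)$. Consequently, if $\nu(u)=\nu(v)<\infty$, then the pullback of $\bar u/\bar v$ restricts to a non-zero meromorphic function on $P$. This function depends only on the leading terms of $u$ and $v$ in $\gr R$.

Let $F_0$ be the field of quotients of homogeneous elements of $\gr R$ of equal degree. The construction above embeds $F_0$ into the field of meromorphic functions on $P$. A subextension of a finitely generated field extension is finitely generated, so $F_0$ is finitely generated over $\C$. The degrees of the non-zero homogeneous quotients form a subgroup of $\Z$. The fraction field of $\gr R$ is generated over $F_0$ by any homogeneous quotient whose degree generates this subgroup. This proves (ii).
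\end{proof}

\begin{proof}[Proof of Proposition \ref{case2}]
By Lemma \ref{jets}(ii) we can choose $j$ as in Lemma \ref{filt}. By Lemma \ref{jets}(i), $R/I_j$ is a finite dimensional representation of $B$. Let $g\in B$ have finite order and act trivially on $R/I_j$. We show that $g=1$.

Consider the map $\Psi=\Phi\circ\gamma^m:U_{-m}\to V$. By \eqref{sandwich}, the function $w\circ\Psi$ defines an element of $R$ for every $w\in\OO(V)$. Choose a connected open neighbourhood $\Omega\subset U_{-m}\cap g^{-1}U_{-m}$ of a regular point of $C$. By Lemma \ref{filt}, applied to $g^{-1}$, the function $w\circ\Psi\circ g-w\circ\Psi$ vanishes to infinite order along $C$. Hence it vanishes on $\Omega$. As $\OO(V)$ separates points, $\Psi\circ g=\Psi$ on $\Omega$.

By Proposition \ref{Phi}(ii), $g$ fixes every point of the non-empty open set $\Omega\setminus\gamma^{-m}E$. Since $\tX$ is connected, $g=1$.
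\end{proof}

\section{Proof of the Main Theorem}
\label{PMT}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of the previous sections. Let $b$ be the rank of the free Abelian group $\CoH^1(X,\Z)$, and let $r=|\M/\langle\gamma\rangle|$, which is finite by Lemma \ref{finite}. Let $e$ be the dimension of the representation given by Proposition \ref{case1} if $r=0$, and by Proposition \ref{case2} if $r>0$. These numbers are chosen independently of any subgroup of $\Aut(X)$.

Let $H\leq\Aut(X)$ be a torsion subgroup, and let $H_0$ be the kernel of its action on $\CoH^1(X,\Z)\otimes\Z/3\Z$. Then $|H:H_0|\leq3^{b^2}$. By Minkowski's lemma $H_0$ acts trivially on $\CoH^1(X,\Z)$, so $H_0\leq A$.

If $r=0$, then $H_0$ embeds into $\GL(e,\C)$ by Proposition \ref{case1}. If $r>0$, then a subgroup of $H_0$ of index at most $r!$ embeds into $B$ by Lemma \ref{lift}, hence into $\GL(e,\C)$ by Proposition \ref{case2}. In both cases a subgroup of $H$ of index at most $3^{b^2}r!$ has a faithful representation of dimension $e$. The induced representation of $H$ is faithful, and its dimension is at most
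\[
d=3^{b^2}\,r!\,e .
\]
The remaining assertions follow from Theorem \ref{JS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
The sphere in a global spherical shell is a global strongly pseudoconvex hypersurface. This gives (i).

For (ii) we may assume that $X$ itself is LCK with potential. We need two known properties of such manifolds (see \cite{OV24} and \cite{OV24b}), and we recall the arguments.

First, $X$ contains a global strongly pseudoconvex hypersurface. If $\psi$ is the potential, then $d\log\psi$ descends to a closed real $1$-form $\eta$ on $X$. The exponentials of its local primitives are strictly plurisubharmonic. This condition is $C^1$-open among closed $1$-forms, so after a perturbation we may assume that the periods of $\eta$ are rational. They are not all zero, since $X$ is compact and carries no strictly plurisubharmonic function. Hence they form a group $a\Z$ with $a>0$, and integrating $\eta$ gives a map $X\to\mathbb{R}/a\Z$. A regular fibre of this map is strongly pseudoconvex and is dual to a non-zero class $\xi\in\CoH^1(X,\Z)$. So one of its connected components does not separate $X$. By Theorem \ref{main}, $\Aut(X)$ is T-Jordan.

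Secondly, $\Bim(X)=\Aut(X)$. Write a bimeromorphic selfmap as $q\circ p^{-1}$, where $p,q:\Gamma\to X$ are modifications and $\Gamma$ is smooth. The map $p^*$ is an isomorphism on $\CoH^1(\,\cdot\,,\Z)$, so $q^*\xi$ vanishes on every fibre of $p$. Hence the restriction of $q$ to such a fibre lifts to the infinite cyclic covering defined by $\xi$. That covering carries a strictly plurisubharmonic function, while the fibre is compact and connected. So $q$ is constant on the fibres of $p$, and $q\circ p^{-1}$ is holomorphic. The same applies to its inverse.
\end{proof}

\begin{rem}
The constants in Theorem \ref{main} cannot be bounded in terms of $\dim X$. Let $\mathcal{L}$ be an ample line bundle on an Abelian variety. Remove the zero section from $\mathcal{L}^{-1}$, and let $X$ be the quotient by fibrewise multiplication by $1/2$. This is a Vaisman manifold. The finite Heisenberg subgroups of the theta group of $\mathcal{L}^{-1}$ act faithfully on $X$, and one of them has no Abelian subgroup of index less than $h^0(\mathcal{L})$. This number is unbounded on the powers of $\mathcal{L}$.
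\end{rem}

\end{document}
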